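\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{bigtheo}{Theorem}
\renewcommand{\thebigtheo}{\Alph{bigtheo}}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of a uniqueness criterion for the periodic orbits
of Abel equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ and $B$ be continuous functions on $[0,1]$ having a linear
combination that keeps its sign and is not the zero function. A theorem
of \'Alvarez, Gasull and Giacomini says that $\dot x=A(t)x^3+B(t)x^2$
then has no more than one non-zero solution with $x(0)=x(1)$, and that
such a solution is hyperbolic. We give a short elementary proof, with no
distinction of cases. An integrating factor yields the hyperbolicity,
and the subtraction of two integrals yields the uniqueness. The same
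computations determine the position and the stability of the orbit.
\end{abstract}

\section{Introduction and main result}

This note deals with the Abel equation
\begin{equation}\label{abel}
\dot x=\frac{dx}{dt}=A(t)x^3+B(t)x^2,
\qquad (t,x)\in[0,1]\times\mathbb{R},
\end{equation}
where $A$ and $B$ are continuous real functions. By a {\it periodic
orbit} we mean a solution defined on all of $[0,1]$ with $x(0)=x(1)$.
Near its initial value the Poincar\'e map $\Pi\colon x(0)\mapsto x(1)$
is well defined, and the orbit is {\it hyperbolic} when
$\Pi'(x(0))\neq1$. Counting these orbits is of interest because the
limit cycles of several planar polynomial systems are periodic orbits of
Abel equations.

Without assumptions on $A$ and $B$ there is no bound for the number of
isolated periodic orbits, as Lins Neto showed in \cite{LN}. The
classical bounds require one of the two coefficients to have a fixed
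sign, see \cite{GL,LN,Ll,Pl}. \'Alvarez, Gasull and Giacomini found that
any linear combination of them serves equally well. Our purpose is to
give a simpler proof of their result, \cite[Thm.~A]{AGG}.

\begin{bigtheo}\label{main}
Let $a,b\in\mathbb{R}$ and put $h(t)=aA(t)+bB(t)$. Suppose that
$h\not\equiv0$ and that either $h\ge0$ or $h\le0$ on $[0,1]$. Then
equation \eqref{abel} has at most one periodic orbit other than $x=0$,
and any such orbit is hyperbolic.
\end{bigtheo}

The proof in \cite{AGG} has two stages. A Bendixson--Dulac argument,
built on the polynomial $x^2(bx-a)$, allows one orbit in each of the
three regions into which the lines $x=0$ and $x=a/b$ cut the strip. The
bound is then lowered from three to one by comparison with two separable
equations, in cases governed by the signs of $\int_0^1A\,dt$ and
$\int_0^1B\,dt$. The case $ab=0$ is treated apart.

The criterion has since been developed in several directions, see
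\cite{ABF,BCF,BF,HL,HZ}. Of the proofs that we have examined, the
closest to ours is that of Huang and Liang \cite{HL}, for equations of
degree $m$ whose right-hand side alternates in sign on $m$ horizontal
lines. They write the quotient of the right-hand side by a polynomial in
$x$ in partial fractions. They also bound the orbits region by region,
and then discard a region by comparison with a separable equation;
multiplicities are handled by perturbation. Also close is \cite{BF}, on
equations $\dot x=\alpha(t)g(x)+\beta(t)f(x)$ with $\alpha\ge0$, a form
in which \eqref{abel} can be written.\footnote{We know \cite{ABF,BF,HZ}
only through summaries, and cannot rule out that some of the steps below
occur in them.}

We keep the polynomial $x^2(bx-a)$ of \cite{AGG}, but simply divide the
equation by it. The quotient $(Ax+B)/(bx-a)$ is a fractional linear
function of $x$ with determinant $-h$. Hence it is injective on its
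whole domain whenever $h(t)\ne0$, and two orbits can be compared
directly, whether or not they lie in the same region. Dividing by a
function of $x$ and integrating over a period is an old device, familiar
from the periodic logistic equation. The expression of $\log\Pi'$ as
$\int_0^1Ax^2\,dt$ is also known, see for instance \cite[Sec.~3]{YHL}.
What we contribute is the way these tools are combined with
Lemma~\ref{lemma}, which leaves no regions to count, no auxiliary
equations to compare with and no cases to separate.

\section{Preliminary results}

We use three textbook facts. First, two different solutions of
\eqref{abel} never meet; in particular, a non-zero solution never
vanishes. Second, the variational equation along a periodic orbit $x$
gives
\begin{equation}\label{var}
\Pi'(x(0))=\exp\int_0^1\big(3Ax^2+2Bx\big)\,dt.
\end{equation}
Third, if $x$ is a periodic orbit and $\varphi$ is continuous on
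$x([0,1])$, then
\begin{equation}\label{zero}
\int_0^1\varphi(x)\,\dot x\,dt=\int_{x(0)}^{x(1)}\varphi(\xi)\,d\xi=0.
\end{equation}

\begin{lem}\label{lemma}
Under the hypotheses of Theorem~\ref{main}, let $x$ be a non-zero
periodic orbit. Then $\int_0^1Ax^2\,dt\neq0$, and $bx-a$ has no zeros in
$[0,1]$.
\end{lem}

\begin{proof}
Put $L(t)=\int_0^tAx^2\,ds$ and $u=e^{-L}(bx-a)$. Then
\[
\dot u=e^{-L}x^2\big(b(Ax+B)-A(bx-a)\big)=e^{-L}x^2h,
\]
so $u$ is monotone and $u(1)\neq u(0)$. On the other hand, $x(1)=x(0)$
gives
\[
u(1)=e^{-L(1)}u(0).
\]
Therefore $L(1)\neq0$, and $u(0)$ and $u(1)$ are non-zero numbers of the
same sign. Being monotone, $u$ has no zeros.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $x$ be a non-zero periodic orbit. Since
$3Ax^2+2Bx=Ax^2+2\dot x/x$, formulas \eqref{var} and \eqref{zero} and
Lemma~\ref{lemma} give
\[
\Pi'(x(0))=\exp\int_0^1Ax^2\,dt\neq1.
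\]
Thus $x$ is hyperbolic.

By the same lemma $x^2(bx-a)$ never vanishes, so \eqref{zero} also gives
\begin{equation}\label{key}
\int_0^1\frac{Ax+B}{bx-a}\,dt=\int_0^1\frac{\dot x}{x^2(bx-a)}\,dt=0.
\end{equation}
If $y$ were a second non-zero periodic orbit, subtracting the identities
\eqref{key} for $x$ and for $y$ would give
\[
0=\int_0^1\left(\frac{Ax+B}{bx-a}-\frac{Ay+B}{by-a}\right)dt
 =\int_0^1h\,\frac{y-x}{(bx-a)(by-a)}\,dt.
\]
The last fraction is continuous and has no zeros, while $h$ is
continuous, keeps its sign and is not identically zero. So the last
integral is not zero, a contradiction.
\end{proof}

\begin{rem}
The same formulas locate the orbit and give its stability. Replacing
$(a,b)$ by $(-a,-b)$ if necessary, assume that $h\ge0$. Multiply
\eqref{key} by $b$ and by $a$, and use
\[
b(Ax+B)=A(bx-a)+h,\qquad a(Ax+B)=hx-B(bx-a).
\]
This yields
\[
\bar A:=\int_0^1A\,dt=-\int_0^1\frac{h}{bx-a}\,dt,\qquad
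\bar B:=\int_0^1B\,dt=\int_0^1\frac{hx}{bx-a}\,dt.
\]
Hence a non-zero periodic orbit can exist only if $\bar A\bar B\neq0$.
Along it, $bx-a$ has the sign of $-\bar A$ and $x$ has the sign of
$-\bar A\bar B$. This recovers the locations listed in
\cite[Sec.~4]{AGG}. Finally, in the proof of Lemma~\ref{lemma} we have
\[
0<u(1)-u(0)=\big(e^{-L(1)}-1\big)\big(bx(0)-a\big),
\]
so $\log\Pi'(x(0))=L(1)$ has the sign of $\bar A$. The orbit is
therefore attracting if $\bar A<0$ and repelling if $\bar A>0$.
\end{rem}

\end{document}
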